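\documentclass[11pt,a4paper]{article}
\usepackage[DIV=11]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\tx}{\underline{x}}\newcommand{\ii}{\mathrm i}\newcommand{\xx}{\mathsf x}
\newcommand{\cA}{\mathcal A}\newcommand{\cM}{\mathcal M}\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\title{Electromagnetic wave scattering from lossless periodic layers with decaying perturbations}
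\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-harmonic Maxwell's equations for a lossless bi-periodic layer with a defect that may extend over the whole layer. Guided waves are allowed. Outside a discrete set of wave numbers, which depends only on the periodic layer, we show that a defect of size $o(1/|x|)$ creates no bound state, provided unique continuation holds. We also construct defects of size $O(1/|x|)$ which do create one. This is the analogue of Kato's theorem for open periodic layers. The main step is to prove exponential decay of bound states although the Fermi curves may cross each other and meet the Rayleigh singularities. As a consequence, the scattering problem for short-range defects is uniquely solvable without absorption, and its solution is given by the limiting absorption principle.
\end{abstract}

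\section{Introduction}

The design and the non-destructive testing of periodic optical layers both depend on how defects scatter light. For a bi-periodic layer with a compactly supported defect, Konschin \cite{Kon19} proved unique solvability of Maxwell's equations by means of the Bloch-Floquet transform. His assumption of absorption on an open ball excludes guided waves, as do the non-trapping conditions in the rough layer theory of \cite{HL11}. A lossless layer usually does carry guided waves, and the basic question is whether a defect can trap them. In two dimensions, Kirsch and Lechleiter \cite{KL18} derived a radiation condition for periodic layers, and Kirsch \cite{Kir22} solved the locally perturbed problem under the hypothesis that there are no bound states. For bi-periodic layers without a defect, absolute continuity of the spectrum is shown in \cite{FK05} and limiting absorption for incident plane waves in \cite{HKZ26}. For perturbations of stratified media and of uniform open waveguides, absence of bound states is treated in \cite{Wed91,BDHC09,Haz15}.

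The model for such results is Kato's theorem \cite{Kat59}: a potential of size $o(1/|x|)$ creates no positive eigenvalue of the Laplacian, whereas one of size $O(1/|x|)$ can \cite{vNW29}. For multidimensional periodic backgrounds, the established method uses irreducibility of the Fermi variety and needs at least exponential decay \cite{KV00,Liu22}. Recently Ganguly and Liu \cite{GL26} reached the decay $O(|x|^{-1-\delta})$ for the discrete Laplacian on $\Z^2$, whose Fermi curves are explicit.

In this article, we prove Kato's theorem, with its sharp rate, for Maxwell's equations in an arbitrary lossless bi-periodic layer. We make no assumption on the Fermi curves. We then deduce existence, uniqueness and limiting absorption for short-range defects. The results hold outside a discrete set of critical wave numbers, at which we make no claim, and the defect has to lie in a slab of finite thickness.

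A square-integrable field does not radiate, so its horizontal Fourier transform outside the layer vanishes on a disc. As in \cite{Wed91,Haz15}, it vanishes identically once it is known to be analytic. Everything therefore rests on exponential decay. Following Froese and Herbst \cite{FH82}, we derive it from estimates with polynomial weights which are uniform in the degree; a related Carleman estimate is used in \cite{GL26}. Such estimates are problematic where guided and grazing waves with different velocities interact. Our two main tools address this. The first is a bound for complex quasi-periodicities which holds at every such point for all but finitely many directions (Lemma~\ref{l:cone}). The second is a pair of elliptic weights, the larger of which always has its gradient near one of two prescribed directions. We also use the ideas of Mourre's estimate \cite{Mou81}, of thresholds defined by stratification \cite{GN98}, of spaces with detached asymptotics \cite{NP94}, and of Agmon's bootstrap \cite{Agm75}.

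Section~\ref{s:2} describes the problem and states the results, and section~\ref{s:3} analyzes the quasi-periodic problems. Bound states are shown to decay polynomially in section~\ref{s:4} and to vanish in section~\ref{s:5}. Section~\ref{s:6} contains the existence theory, and section~\ref{s:7} the example showing sharpness.

\section{Scattering problem}\label{s:2}

We write $x=(\tx,x_3)$ and $\la\tx\ra=(1+|\tx|^2)^{1/2}$, identify $\xi\in\C^2$ with $(\xi,0)$, and use the bilinear dot product. For some $a>1$ let
\[
\Omega:=\R^2\times(-a,a),\qquad \Omega_0:=\R^2\times(1-a,a-1).
\]
For $u=(\mathbf E,\mathbf H)$ and $\Xi\in\C^3$ put $A_\Xi u:=(-\Xi\times\mathbf H,\Xi\times\mathbf E)$, $A_3:=A_{(0,0,1)}$ and $\cA:=A_{-\ii\nabla}$. With $\cM:=\operatorname{diag}(\varepsilon,\mu)$, the equations $\nabla\times\mathbf E=\ii k\mu\mathbf H$, $\nabla\times\mathbf H=-\ii k\varepsilon\mathbf E$ read
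\[
Lu:=(\cA-k\cM)u=0 .
\]

\begin{assumption}
The matrices $\varepsilon,\mu\in L^\infty(\R^3)^{3\times3}$ are Hermitian, uniformly positive, $2\pi$-periodic in $x_1$ and $x_2$, and equal to the identity outside $\Omega_0$.
\end{assumption}

This is assumed throughout. The perturbed medium is described as follows.

\begin{assumption}\label{a:2}
The matrix $\cM^{\mathrm s}=\cM+q$ is bounded, Hermitian and uniformly positive, and $q=0$ outside $\Omega_0$. For $k>0$, every $L^2$ solution of $\cA u=k\cM^{\mathrm s}u$ which vanishes outside $\Omega_0$ is zero.
\end{assumption}

The last condition holds if the perturbed permittivity and permeability are scalar and Lipschitz continuous, since then a solution vanishing on an open set vanishes everywhere \cite{NW12}. A scalar layer on a perfect conductor, as in \cite{Kon19}, reduces to our setting by even reflection of the coefficients.

The Bloch-Floquet transform
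\[
\hat u(\alpha,x):=\sum_{m\in\Z^2}u(\tx+2\pi m,x_3)\,e^{-\ii\alpha\cdot(\tx+2\pi m)},\qquad\alpha\in\R^2,
\]
takes values in $\cH:=L^2(\mathbb T^2\times\R)^6$, where $\mathbb T^2=\R^2/2\pi\Z^2$ has measure one. It turns $\tx$ into $\ii\nabla_\alpha$ and $L$ into $L(\alpha):=\cA+A_\alpha-k\cM$, with domain $\cD:=\{h\in\cH:\cA h\in\cH\}$. The elements of $\cN(\alpha):=\ker L(\alpha)$ are the guided modes. Put
\[
t_j(\alpha):=(\alpha+j)\cdot(\alpha+j)-k^2 .
\]
The order $j\in\Z^2$ is \emph{open}, \emph{grazing} or \emph{closed} if $t_j(\alpha)$ is negative, zero or positive.

We call $k>0$ \emph{regular} if for every $\alpha\in\R^2$ there is $v\in\R^2$ such that
\begin{equation}\label{e:reg}
\la A_vh,h\ra>0\ \text{ for all }h\in\cN(\alpha)\setminus\{0\},\qquad v\cdot(\alpha+j)>0\ \text{ for all grazing }j,
\end{equation}
and \emph{critical} otherwise. Since $\la A_vh,h\ra$ is the energy flux in the direction $v$, this says that all guided and grazing waves with the same quasi-periodicity travel into a common half-plane.

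\begin{theorem}\label{t:crit}
The critical wave numbers have no accumulation point in $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{t:kato}
Let $k$ be regular and let $q_0\ge0$ be bounded with $q_0(\tx)=o(1/|\tx|)$. If $u\in L^2(\R^3)^6$ satisfies $|Lu|\le q_0\mathbf 1_{\Omega_0}|u|$, then $u=0$ outside $\Omega_0$. In particular, if Assumption~\ref{a:2} holds and $|q|\le q_0$, then $\cA u=k\cM^{\mathrm s}u$ has no non-zero solution in $L^2$.
\end{theorem}

\begin{theorem}\label{t:lap}
Let Assumption~\ref{a:2} hold with $|q|\le C\la\tx\ra^{-1-\delta}$, $\delta>0$, and let $s>1/2$. For regular $k$ and $f$ supported in $\overline{\Omega_0}$ with $\la\tx\ra^sf\in L^2$, the equation $(\cA-k\cM^{\mathrm s})u=f$ has exactly one solution which is outgoing in the sense of section~\ref{s:6}. It is the limit in $\la\tx\ra^sL^2(\Omega)$ of $u_\gamma:=(\cA-(k+\ii\gamma)\cM^{\mathrm s})^{-1}f$ as $\gamma\downarrow0$, and
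\begin{equation}\label{e:lap}
\|\la\tx\ra^{-s}u_\gamma\|_{L^2(\Omega)}\le C\|\la\tx\ra^sf\|,\qquad0<\gamma\le1,
\end{equation}
locally uniformly in regular $k$. The spectrum of $(\cM^{\mathrm s})^{-1}\cA$ is purely absolutely continuous on the set of regular wave numbers.
\end{theorem}

\begin{theorem}\label{t:sharp}
Let $\mu=1$ and $\varepsilon=\varepsilon(x_3)$ with $0\le\varepsilon-1\in C_0^\infty(1-a,a-1)$, $\varepsilon\not\equiv1$. For every $k>0$ and all large $R$ there is a smooth real function $q$ supported in $\Omega_0$, with $|q|\le C_k/(R+|\tx|)$, such that Maxwell's equations with permittivity $\varepsilon+q$ have a non-zero solution in $L^2(\R^3)^6$.
\end{theorem}

\section{The quasi-periodic problems}\label{s:3}

\subsection{Reduction to finite dimensions}

The identity $A_\Xi^3=(\Xi\cdot\Xi)A_\Xi$ gives
\begin{equation}\label{e:inv}
(A_\Xi-k)^{-1}=-\frac1k+\frac{2kP(\Xi)}{\Xi\cdot\Xi-k^2},\qquad P(\Xi):=\frac{A_\Xi(A_\Xi+k)}{2k^2}.
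\end{equation}
If $\Xi\cdot\Xi=k^2$, then $P(\Xi)$ projects onto the two-dimensional space $\ker(A_\Xi-k)$. Differentiating the identity once and twice, we find for real $\Xi$, $|\Xi|=k$, and $g,g'$ in this kernel
\begin{equation}\label{e:vel}
\la A_\omega g,g'\ra=\frac{\omega\cdot\Xi}{k}\la g,g'\ra,\qquad
\la A_3\,\partial_{\Xi_3}P(\Xi)g,g'\ra=\frac{\la g,g'\ra}{2k}\ \text{ if }\Xi_3=0 .
\end{equation}
Let $\Pi_j$ be the projection of $\cH$ onto the $j$th Fourier component in $\tx$, restricted to $|x_3|>a$. Outside $\Omega_0$ the operator $L(\alpha)$ acts on each component separately, and the components of a homogeneous solution satisfy $h_j''=t_jh_j$. Hence, for real $\alpha$,
\begin{equation}\label{e:norad}
h\in\cH,\ L(\alpha)h=0\text{ outside }\Omega_0\quad\Longrightarrow\quad h_j=0\text{ outside }\Omega_0\text{ whenever }t_j(\alpha)\le0 .
\end{equation}

\begin{lemma}\label{l:comp}
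If $u_m\rightharpoonup u$ and $Lu_m$ converges strongly in $L^2_{\rm loc}$, then $u_m\to u$ in $L^2_{\rm loc}$. The same holds with $\cM^{\mathrm s}$ in place of $\cM$.
\end{lemma}
\begin{proof}
We may take $u=0$. The curls of the two parts of $u_m$ are bounded in $L^2_{\rm loc}$, and the divergences of the two parts of $\cM u_m$ tend to zero in $H^{-1}_{\rm loc}$. By the div-curl lemma \cite{Mur78}, the non-negative functions $\cM u_m\cdot\overline{u_m}$ tend to zero as distributions.
\end{proof}

Fix $\alpha_0\in\R^2$ and $k_0>0$. At this point let $J$ be the set of grazing orders, $\xi_j:=\alpha_0+j$, and $Q$ the sum of the $\Pi_j$ over the open orders. Choose $\beta>0$ with $4\beta^2<t_j$ for all closed orders, and put $\cH_\beta:=e^{-\beta|x_3|}\cH$ and $\cD_\beta:=\{h\in\cH_\beta:\cA h\in\cH_\beta\}$. Let $\theta(x_3)$ be smooth and non-decreasing in $|x_3|$, with $\theta=0$ for $|x_3|\le a$ and $\theta=1$ for $|x_3|\ge a+1$.

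Let $X$ be the space of pairs $\xx=(\tilde h,g)$ with $\tilde h\in\cD_\beta$ and $g=(g_j^\pm)_{j\in J}$, $g_j^\pm\in\ker(A_{\xi_j}-k_0)$. For $\kappa\in\C^J$ define
\[
Wg:=\sum_{j\in J}e^{\ii j\cdot\tx-\kappa_j|x_3|}P(\alpha+j,\pm\ii\kappa_j)g_j^\pm\quad(\pm x_3>0),\qquad
T\xx:=L(\alpha)\tilde h-\ii\theta'A_3Wg .
\]
The operator $T=T(\alpha,k,\kappa)\colon X\to\cH_\beta$ is analytic near $(\alpha_0,k_0,0)$, where we call it $T_0$. If for each $j\in J$ either $\kappa_j^2=t_j(\alpha)$ or $g_j=0$, then $T\xx=L(\alpha)h$ for
\begin{equation}\label{e:rep}
h=\tilde h+\theta Wg .
\end{equation}
Conversely, let $h\in\cD$ have no open components, and let $L(\alpha)h$ have bounded support. Solving the ordinary differential equations for large $|x_3|$ shows that $h$ has the form \eqref{e:rep}, where for each $j\in J$ either $\kappa_j^2=t_j(\alpha)$ and $\Re\kappa_j>0$, or $g_j=0$.

\begin{lemma}\label{l:fred}
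$T_0$ has a finite-dimensional kernel and closed range.
\end{lemma}
\begin{proof}
It suffices to show that $h_m\rightharpoonup0$ in $\cD_\beta$ and $L(\alpha_0)h_m\to0$ in $\cH_\beta$ imply $h_m\to0$ in $\cH_\beta$. Lemma~\ref{l:comp} gives local convergence, so $L(\alpha_0)\theta h_m\to0$. On each half-line we apply the Fourier transform to $e^{\beta|x_3|}\theta h_m$. The inverse \eqref{e:inv} is uniformly bounded for $\Xi=(\alpha_0+j,\xi_3\pm\ii\beta)$, so $\theta h_m\to0$.
\end{proof}

Write $X=X_0\oplus X_1$ with $X_0=\ker T_0$, let $\mathcal P$ be the projection onto the range of $T_0$, and define the analytic families
\[
Z:=(\mathcal PT|_{X_1})^{-1}\mathcal P,\qquad\Phi:=(I-ZT)|_{X_0},\qquad S:=T\Phi,\qquad\Gamma:=S^*S .
\]
Here $S^*$ is the adjoint for real parameters, continued analytically. If $T\xx=f$ and $c$ is the $X_0$-component of $\xx$, then $\xx=\Phi c+Zf$ and $Sc=f-TZf$. Thus $\ker T=\Phi\ker\Gamma$ for real parameters, and where $\det\Gamma\ne0$ the operator $T$ has the left inverse
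\begin{equation}\label{e:left}
T^-:=Z+\Phi\Gamma^{-1}S^*(I-TZ).
\end{equation}

\subsection{The critical wave numbers}

We use the following facts on sets and maps definable in the o-minimal structure $\R_{\rm an}$ \cite{DM96}. The domain of a definable map splits into finitely many $C^1$ cells, compatible with finitely many given definable sets, on which the map is $C^1$. A definable real $C^1$ function on a cell has finitely many critical values.

\begin{proof}[Proof of Theorem~\ref{t:crit}]
By periodicity and compactness it suffices to consider $(\alpha,k)$ in a small closed box around $(\alpha_0,k_0)$. Put $\kappa_j=\max(t_j,0)^{1/2}$. By \eqref{e:norad} and \eqref{e:rep}, the guided modes correspond to those $c\in\ker\Gamma$ for which the component $g_j$ of $\Phi c$ vanishes whenever $t_j\le0$. The orthogonal projection of $X_0$ onto this subspace is a definable function of $(\alpha,k)$. Split the box into cells on which it is $C^1$ and the signs of the $t_j$ are constant, and discard the finitely many critical values of the function $k$ on these cells.

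Through every remaining point $(\alpha,k)$ there is a $C^1$ curve $(\alpha(s),k+s)$ in its cell. Let $v=\alpha'(0)$. A grazing order stays grazing on the curve, so $v\cdot(\alpha+j)=k>0$. A mode $h\ne0$ extends to a family of modes $h(s)$ which is continuous in $\cH$. By self-adjointness $\la(A_{\alpha(s)-\alpha}-s\cM)h(s),h\ra=0$. Dividing by $s$ and letting $s\to0$ gives $\la A_vh,h\ra=\la\cM h,h\ra>0$.
\end{proof}

\subsection{Estimates for complex quasi-periodicities}

From now on $k=k_0$ is regular, and $v\ne0$ satisfies \eqref{e:reg} at $\alpha_0$.

\begin{lemma}\label{l:seq}
Let $\|h_m\|=1$, $L(\alpha_0)h_m\to0$ and $Qh_m\to0$. Along a subsequence, $h_m\rightharpoonup h_0\in\cN(\alpha_0)$ and $\|\Pi_jh_m\|^2\to c_j$ for $j\in J$. Moreover $\|h_0\|^2+\sum c_j=1$, and for all $\omega\in\R^2$
\[
\la A_\omega h_m,h_m\ra\to\omega\cdot\mathbf J:=\la A_\omega h_0,h_0\ra+\sum_{j\in J}c_j\,\omega\cdot\xi_j/k .
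\]
In particular $v\cdot\mathbf J>0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:comp}, $h_m\to h_0$ locally, so $L(\alpha_0)\theta(h_m-h_0)\to0$. We take the Fourier transform in $x_3$ and use \eqref{e:inv}. The closed components of $\theta(h_m-h_0)$ tend to zero, as do the open ones by hypothesis. The grazing components concentrate at $\xi_3=0$, so that $(A_{\xi_j}-k)\theta\Pi_jh_m\to0$. Since $\Pi_jh_0=0$ for $j\in J$, the claim follows from \eqref{e:vel}.
\end{proof}

Arguing by contradiction, we obtain the Mourre estimate
\begin{equation}\label{e:mourre}
c\|h\|^2\le\la A_vh,h\ra+C\|L(\alpha_0)h\|^2+C\|Qh\|^2,\qquad h\in\cD ,
\end{equation}
with $c>0$. It persists under small changes of $v$.

We call a unit vector $\omega\in\R^2$ \emph{admissible} at $\alpha_0$ if the form $\la A_\omega\cdot,\cdot\ra$ is non-degenerate on $\cN(\alpha_0)$ and $\omega\cdot\xi_j\ne0$ for all $j\in J$. The form may be indefinite. Its determinant is a homogeneous polynomial in $\omega$ which does not vanish at $v$, so only finitely many unit vectors are not admissible.

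\begin{lemma}\label{l:cone}
Let $\omega$ be admissible at $\alpha_0$. There are $\delta,C>0$ such that
\[
|\eta|\,\|h\|\le C\|L(\alpha+\ii\eta)h\|
\]
whenever $\alpha,\eta\in\R^2$, $|\alpha-\alpha_0|<\delta$, $0<|\eta|<\delta$, the angle between $\eta$ and $\R\omega$ is less than $\delta$, and $h\in\cD$ satisfies $\Pi_jh=0$ for all $j$ with $t_j(\alpha)<-|\eta|$.
\end{lemma}
\begin{proof}
(i) Otherwise there are sequences, whose index we omit, with $\zeta=\alpha+\ii\eta\to\alpha_0$, $\eta/|\eta|\to\pm\omega$, $\|h\|=1$ and $f:=L(\zeta)h=o(|\eta|)$. Put $d:=|\zeta-\alpha_0|\ge|\eta|$. We may assume that $(\zeta-\alpha_0)/d\to\Theta\in\C^2$ and that Lemma~\ref{l:seq} applies. Note that $|\Theta|=1$ and $\Im\Theta\in\R\omega$. Taking $\Im\la f,h\ra$, and testing $f$ with $\cN(\alpha_0)$, we get
\begin{equation}\label{e:c1}
\omega\cdot\mathbf J=0,\qquad\la A_\Theta h_0,h_1\ra=0\ \text{ for all }h_1\in\cN(\alpha_0).
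\end{equation}
We claim that also
\begin{equation}\label{e:c2}
c_j\,\Theta\cdot\xi_j=0\quad\text{for all }j\in J .
\end{equation}
Given this, $\Theta\cdot\mathbf J=0$. As $\mathbf J$ is a non-zero vector in the plane orthogonal to $\omega$, the vector $\Theta$ is a complex multiple of $\omega$. Admissibility then gives $h_0=0$ and $c_j=0$, a contradiction.

(ii) To prove \eqref{e:c2}, we first remove the distant part of $f$. Along a subsequence, each $j\in J$ satisfies either $\Pi_jh=0$ throughout, in which case we ignore it, or $t_j(\alpha)\ge-|\eta|$ throughout. In the second case $|\Im t_j(\zeta)|\ge c|\eta|$, so $\kappa_j:=\sqrt{t_j(\zeta)}$ obeys
\[
c|\eta|^{1/2}\le|\kappa_j|\le Cd^{1/2},\qquad\Re\kappa_j\ge c|\kappa_j| .
\]
On each half-line $\pm x_3>a$, extend the components $f_j$ oddly about $\pm a$, apply \eqref{e:inv} with $\Xi=(\zeta+j,\xi_3)$, and call the result $p$. The open components of $f$ vanish, and for closed orders the inverse is uniformly bounded. For $j\in J$ it is a bounded symbol plus $(B_0+B_1\xi_3)/(\kappa_j^2+\xi_3^2)$ with bounded matrices $B_0,B_1$. Hence $\|p\|\le C\|f\|/|\eta|=o(1)$.

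By the Cauchy-Schwarz inequality, the derivative of the odd function $(\kappa_j^2-\partial_3^2)^{-1}f_j$ is bounded by $C|\kappa_j|^{-1/2}\|f\|$. So the norm of $p$ on $a<|x_3|<a+1$ is $o(|\eta|^{3/4})$. Therefore $h':=h-\theta p$ solves $L(\zeta)h'=f'$, where $f'$ is supported in $|x_3|\le a+1$ and $\|f'\|=o(d^{3/4})$.

(iii) Write $h'=\tilde h+\theta Wg$ as in \eqref{e:rep}. Then $\xx=(\tilde h,g)$ is bounded in $X$ and
\begin{equation}\label{e:mass}
|g_j|^2=2\Re\kappa_j\,(c_j+o(1))=O(d^{1/2}).
\end{equation}
Consequently $T_0\xx=f'+O(d)+O(|\kappa||g|)=O(d^{3/4})$. By Lemma~\ref{l:fred} there is $\xx'=(\tilde h',g')\in\ker T_0$ with $g'=g+O(d^{3/4})$. Since $\ker T_0$ is finite-dimensional, we can choose it with $\|\xx'\|\le C|g'|=O(d^{1/4})$. Let $\varphi$ be the corresponding solution \eqref{e:rep} of $L(\alpha_0)\varphi=0$, which has constant tails $g_j'^\pm$. As $h'$ decays exponentially, integration by parts gives
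\[
o(d)=\la f',\varphi\ra=\la A_{\zeta-\alpha_0}h',\varphi\ra=\sum_{j,\pm}\kappa_j^{-1}\la A_{\zeta-\alpha_0}b_j^\pm,g_j'^\pm\ra+O(d^{5/4}),
\]
where $b_j^\pm:=P(\zeta+j,\pm\ii\kappa_j)g_j^\pm$. Pair the equation $(A_{\zeta+j}\pm\ii\kappa_jA_3-k)b_j^\pm=0$ with $g_j'^\pm$. Together with \eqref{e:vel} this yields
\[
\kappa_j^{-1}\la A_{\zeta-\alpha_0}b_j^\pm,g_j'^\pm\ra=\mp\ii\la A_3b_j^\pm,g_j'^\pm\ra=\frac{\kappa_j}{2k}\la g_j^\pm,g_j'^\pm\ra+O(d^{3/2}).
\]
Hence $\sum\kappa_j|g_j|^2=o(d)$. Taking real parts and using \eqref{e:mass}, we obtain $c_j|t_j(\zeta)|=o(d)$. Since $t_j(\zeta)/d\to2\Theta\cdot\xi_j$, this is \eqref{e:c2}.
\end{proof}

\subsection{Reduction to scalar equations}

\begin{lemma}\label{l:scalar}
There is a countable set $\mathcal S\subset\R^2$ such that, in a neighborhood of each point outside $\mathcal S$, one of the following holds for all $h\in\cD$ for which $f=L(\alpha)h$ vanishes outside $\Omega_0$.
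\begin{itemize}
\item[(a)] $p(\alpha)\,h|_\Omega=G(\alpha)f$, where $p$ is a real analytic function with $\nabla p\ne0$.
\item[(b)] There is $j$ such that, with $\tau:=\max(t_j,0)^{1/2}$ and for $t_j\ne0$,
\[
t_j(\alpha)\,h|_\Omega=G_0(\alpha)f+\tau\Psi,\qquad\Psi=G_1(\alpha)f=B(\alpha)Y .
\]
Here $Y$ consists of the $j$th Fourier coefficients of $h$ and $\partial_3h$ at $x_3=\pm(a-\frac12)$.
\end{itemize}
The operators $G,G_0,G_1,B$ are bounded in $L^2$ and analytic in $\alpha$.
\end{lemma}
\begin{proof}
(i) Only countably many points have two or more grazing orders. So let $|J|\le1$, and write $\alpha=\alpha_0+sv^\perp+\lambda v$. If $J=\emptyset$, put $\sigma=\lambda$ and $r=1$. If $J=\{j\}$, put $\sigma=\kappa_j$ and $r=2$, and determine $\lambda=\lambda(s,\sigma^2)$ from $t_j(\alpha)=\sigma^2$, which is possible as $v\cdot\xi_j>0$. Then $T$ is analytic in $(s,\sigma)$.

Fix small real $s,\sigma_1$, with $\sigma_1=0$ if $r=2$. We show that no analytic $\xx(\sigma)$ with $\xx(\sigma_1)\ne0$ satisfies $T\xx=O((\sigma-\sigma_1)^{r+1})$. Let $\sigma=\sigma_1+\epsilon e^{\ii\pi/(2r)}$ with $\epsilon\downarrow0$. Then $\Im\alpha$ is a multiple of $v$ of size comparable to $\epsilon^r$, and the function $h$ in \eqref{e:rep} belongs to $\cD$. Taking $\Im\la L(\alpha)h,h\ra$ gives $\la A_vh,h\ra=O(\epsilon)\|h\|$. Also $Qh\to Q\tilde h(\sigma_1)$, which vanishes by the argument for \eqref{e:norad}. As $\alpha$ is close to $\alpha_0$, \eqref{e:mourre} gives $\|h\|\to0$. This forces $\xx(\sigma_1)=0$.

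By Rellich's theorem \cite[II.6]{Kat76}, the Hermitian matrix $\Gamma(s,\cdot)$ has an analytic orthonormal eigenbasis $c_l(\sigma)$. Its eigenvalues $\|T\Phi c_l\|^2$ vanish at $\sigma_1$ at most to order $2r$, by what we just proved. Thus $\det\Gamma(s,\cdot)\not\equiv0$, and $\|\Gamma^{-1}S^*\|\le C|\sigma-\sigma_1|^{-r}$ for real $\sigma$. So, for fixed real $s$, the left inverse \eqref{e:left} has a pole of order at most $r$ at $\sigma_1$.

(ii) Let $r=1$. By the Weierstrass preparation theorem, near every real point other than $\alpha_0$ in a neighborhood of $\alpha_0$, the function $\det\Gamma$ is a unit times a non-negative power of $p=\sigma-\psi(s)$, with $\psi$ real analytic. By (i), $pT^-$ is analytic there. Since $h|_\Omega=\tilde h|_\Omega$, this gives (a).

(iii) Let $r=2$. Near every point $(s,0)$ with $s\ne0$ small, $\det\Gamma$ is a unit times a power of $\sigma$. So $G(\sigma)f:=\sigma^2(T^-f)|_\Omega$ is analytic, and we can write $G(\sigma)=G_0(\alpha)+\sigma G_1(\alpha)$. If $t_j<0$, then $g=0$ and $Y=0$, and $t_jh|_\Omega=G(\sigma)f$ for both roots $\sigma$. Hence $G_1f=0$. If $t_j>0$, then $t_jh|_\Omega=G(\tau)f=G(-\tau)T(-\tau)\xx$, and therefore
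\[
2\tau G_1f=G(-\tau)\bigl(T(-\tau)-T(\tau)\bigr)\xx .
\]
The right-hand side is divisible by $\tau$ and depends on $\xx$ only through $g$. Furthermore $g$ is obtained from the values $b$ of $h_j$ at $x_3=\pm(a-\frac12)$ by a matrix analytic in $(\alpha,\tau)$. Thus $G_1f=B_0(\alpha)b+B_1(\alpha)\tau b$. Since $\partial_3h_j=\mp\tau b$ there, we obtain (b).

The exceptional points are thus isolated off the circles $t_j=0$, and isolated on the arcs between their intersections. So they form a countable set.
\end{proof}

\section{Energy flux and polynomial decay}\label{s:4}

For a smooth compactly supported $b(\alpha)$, let $b(D)u$ be the $\cH$-valued function of $y\in\R^2$ whose Fourier transform is $b\hat u$. If $b$ is scalar with convolution kernel $\check b$, then
\[
(b(D)u)(y)(x)=\sum_m\check b(y-\tx-2\pi m)\,u(\tx+2\pi m,x_3).
\]
So estimates obtained from Schur's test hold for fields $u$ just as for functions of $y$, on which $D=-\ii\nabla_y$. We have $L(D)b(D)u=b(D)Lu$. A \emph{partition} is a finite family of real $\chi\in C_0^\infty(\R^2)$ with $\sum_{\chi,j}\chi(\alpha+j)^2=1$. Then $\sum\chi(D)^*\chi(D)$ is a multiple of the identity, and polynomially weighted norms of $u$ are equivalent to the sums of those of $\chi(D)u$.

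Let $(\cA-(k+\ii\gamma)\cM)u=f$ with $\gamma\ge0$ and $f\in L^2$ vanishing outside $\Omega_0$. For $\chi$ supported near $\alpha_0$ put $U=\chi(D)u$, $F=\chi(D)f$ and $\tilde U=U-\theta QU$. Let $|v|=1$ and let $\int_r$ be the integral over the line $y\cdot v=r$. We define
\begin{align*}
e(r)&:=\textstyle\int_r\|\tilde U\|^2,& e_Q(r)&:=\textstyle\int_r\|QU\|^2_{L^2(|x_3|<a+1)},& e_F(r)&:=\textstyle\int_r\|F\|^2,\\
\cJ(r)&:=\textstyle\int_r\la A_v\tilde U,\tilde U\ra,&\cJ_3(r)&:=\textstyle\int_r\la\theta'(1-\theta)A_3QU,QU\ra .
\end{align*}

\begin{lemma}\label{l:flux}
Let $k_0$ be regular. For $\supp\chi$ close to $\alpha_0$, $k+\ii\gamma$ close to $k_0$, and $v$ in an open set of directions, the following holds if $e$ is bounded and $e_Q$ is integrable. We have
\begin{equation}\label{e:f1}
\cJ'=-2\textstyle\int_r\bigl(\Im\la F,U\ra+\gamma\la\cM\tilde U,\tilde U\ra\bigr)-2\cJ_3 .
\end{equation}
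For every $N\ge1$ there are $C,M$ such that, with $\Upsilon(r):=(1+r^2/M^2)^{-N}$,
\begin{equation}\label{e:f2}
e\le C\,\Upsilon*(\cJ+Ce_F+Ce_Q).
\end{equation}
\end{lemma}
\begin{proof}
The function $\tilde U$ solves $(L(D)-\ii\gamma\cM)\tilde U=F+\ii\theta'A_3QU$. Pairing with $\tilde U$ and taking imaginary parts gives \eqref{e:f1}.

Next insert $h=\tilde U(y)$ into \eqref{e:mourre}, multiply by $\Upsilon(y\cdot v-r)$ and integrate. Besides the right-hand side above, $L(\alpha_0)\tilde U$ at the wave number $k_0$ contains the terms $A_{D-\alpha_0}\tilde U$ and $(k+\ii\gamma-k_0)\cM\tilde U$. If $\supp\chi$ lies within distance $\delta$ of $\alpha_0$, then $(D-\alpha_0)\tilde U$ is the convolution of $\tilde U$ with a Schwartz kernel of $L^1$ norm $O(\delta)$. For large $M$ the weight at most doubles this bound, so both terms can be absorbed. Finally $e\le C\Upsilon*e$, because $\tilde U$ is reproduced by a Schwartz kernel.
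\end{proof}

\begin{proposition}\label{p:poly}
Under the hypotheses of Theorem~\ref{t:kato}, $\la\tx\ra^Nu\in L^2(\R^3)$ for all $N$.
\end{proposition}
\begin{proof}
Let $f=Lu$. By \eqref{e:norad} we have $QU=0$. Since $\cJ$ and $\cJ'$ are integrable, $\cJ(\pm\infty)=0$, and so
\begin{equation}\label{e:f3}
|\cJ(r)|\le2\int_{|y\cdot v|\ge|r|}\|F\|\,\|U\|\,dy .
\end{equation}
Let $m(r)=\la r\ra^N\la\delta r\ra^{-N}$ with $0<\delta\le1$. This bounded weight increases with $|r|$ and satisfies $m(r)\le C\la r-r'\ra^Nm(r')$, uniformly in $\delta$. Multiplying \eqref{e:f2}, with $N+2$ in place of $N$, by $m^2$ and integrating, we get $\|m(y\cdot v)U\|\le C\|\la y\ra m(|y|)F\|$. Summing over two independent directions $v$ and over a partition gives
\[
\|m(|\tx|)u\|\le C\|\la\tx\ra q_0\,m(|\tx|)u\|\le\tfrac12\|m(|\tx|)u\|+C_N\|u\| .
\]
Now let $\delta\to0$.
\end{proof}

\section{Exponential decay and absence of bound states}\label{s:5}

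In this section $u$ is as in Theorem~\ref{t:kato} and $f=Lu$. All norms below are finite by Proposition~\ref{p:poly}. The \emph{spectrum} of a function of $y$ is the support of its Fourier transform.

\subsection{Choice of the weights}

As $\mathcal S$ is countable, there are orthogonal unit vectors $\omega_1,\omega_2$ which are admissible at every point of $\mathcal S$. Fix a partition in which each $\chi$ is supported in a small ball where Lemma~\ref{l:scalar}(a) holds, or Lemma~\ref{l:scalar}(b) holds with $|t_j|<1/2$, or Lemma~\ref{l:cone} holds for both $\omega_1$ and $\omega_2$. We speak of the types (a), (b) and (c). Choose $0<\delta_0\le1/8$ such that $3\delta_0$ is smaller than the finitely many angles $\delta$ from Lemma~\ref{l:cone}. With $y_l=y\cdot\omega_l$, a large constant $K$, a large even $n$ and $R=Kn$, put
\[
\rho_1^2:=R^2+y_1^2+\delta_0y_2^2,\qquad\rho_2^2:=R^2+\delta_0y_1^2+y_2^2,\qquad w_l:=(\rho_l/R)^n .
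\]
Note that $\rho_1$ and $\rho_2$ are comparable and that $w_l$ is a polynomial. We drop the index $l$ where it does not matter, and set $\eta:=\nabla\log w$ and $\Lambda:=\sqrt n/\rho$. The constants in $\lesssim$ and $O(\cdot)$ are independent of large $n$ and $K$.

\begin{proposition}\label{p:main}
Let $\cU:=\sum_l\|\rho_l^{-1}w_lu\|_\Omega$ and $\cF:=\sum_l\|w_lf\|$. For every $\chi$ in the partition,
\[
\sum_l\|\chi(D)(\rho_l^{-1}w_lu)\|_\Omega\lesssim\cF+(K^{-1}+n^{-1/2})\,\cU+3^n\|u\| .
\]
\end{proposition}

We first fix a calculus. Let $m$ be a product of powers of $n$ and $\rho$. We write $m'\in S(m)$ if $|\partial^\nu m'|\le C_\nu m\rho^{-|\nu|}$ for all $\nu$. The symbol $O(m)$ denotes an operator with $\|\rho^sO(m)V\|\le C_s\|\rho^smV\|$ for each fixed $s$. Multipliers $b(D)$ with bounded derivatives are $O(1)$. For $b\in C_0^\infty$ and $m'\in S(m)$, Taylor's formula and Schur's test give
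\begin{equation}\label{e:comm}
[b(D),m']=-\ii(\nabla b)(D)\cdot\nabla m'+O(m\rho^{-2})=O(m/\rho).
\end{equation}
They also give $b(D)m'V=O(m\rho^{-N})V$ for all $N$, if the spectrum of $V$ keeps a fixed distance from $\supp b$.

For $y$ in a complex neighborhood of $\R^2$ of radius $c\rho$ we have $|w(y+y')/w(y)|\le e^{Cn|y'|/|\rho|}$. So Cauchy's estimates show, uniformly in $\nu$, that
\[
m_\nu:=\frac{(\ii\partial)^\nu w}{\nu!\,w}\in S\bigl((Cn/\rho)^{|\nu|}/\nu!\bigr).
\]
Let $B$ be holomorphic and bounded in a fixed complex neighborhood of $\supp\chi$. Then $B(D)V$ is defined only through its Fourier transform near $\supp\chi$. But a polynomial in $y$ is a differential operator in $\alpha$, so $\chi(D)(wB(D)V)$ makes sense. Since $n/\rho\le1/K$, Leibniz' rule gives
\begin{equation}\label{e:leib}
\chi(D)(wB(D)V)=\sum_\nu(\chi\partial^\nu B)(D)(m_\nu wV)=O(1)\,wV .
\end{equation}
The same bound holds with the polynomial $m_\nu w$, $|\nu|\le2$, in place of $w$ on the left.

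\subsection{Scalar estimates}

Let $p$ be real analytic with $\nabla p\ne0$ near the support of a real cut-off function $\tilde\chi$, and put $P_w:=\sum_\nu(\tilde\chi\partial^\nu p)(D)\,m_\nu$. If $\tilde\chi=1$ near $\supp\chi$, then \eqref{e:comm} and \eqref{e:leib} give
\begin{equation}\label{e:conj}
P_w\chi(D)(wV)=\chi(D)(wp(D)V)+O(\Lambda^2)\,wV .
\end{equation}

\begin{lemma}\label{l:carl}
Let the spectrum of $V$ lie in a fixed compact subset of the interior of $\{\tilde\chi=1\}$. Uniformly in $\lambda\in\R$,
\[
\|\Lambda^{s+1}V\|\lesssim\|\Lambda^s(P_w+\lambda)V\|,\qquad s=0,1,2 .
\]
If $p\ge0$ on the spectrum of $V$ and $0\le\lambda\le1$, then $\lambda\|V\|\lesssim\sqrt n\,\|(P_w+\lambda)V\|$.
\end{lemma}
\begin{proof}
Write $P_w=P_R+\ii P_I$ with symmetric $P_R,P_I$, and put $p_0=\tilde\chi p$ and $\mathbf p=\tilde\chi\nabla p$. Then $P_R=p_0(D)+O(n^2/\rho^2)$ and $P_I=\eta\cdot\mathbf p(D)+O(n^2/\rho^2)$. The terms with $|\nu|\ge2$ contribute $O(n^2/\rho^3)=O(\Lambda^2/K)$ to $[P_R,P_I]$, by \eqref{e:comm}. Hence
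\[
\la\ii[P_R,P_I]V,V\ra=\la(\nabla\eta)\,\mathbf p(D)V,\mathbf p(D)V\ra+O(K^{-1})\|\Lambda V\|^2 .
\]
The Hessian of $\log w$ satisfies $\nabla\eta\ge\delta_0\Lambda^2-\frac2n\eta\otimes\eta$. Since $\nabla p\ne0$, we recover $V$ from $\mathbf p(D)V$ by a smooth multiplier, so $\|\Lambda V\|\lesssim\|\Lambda\mathbf p(D)V\|$. Moreover
\[
\tfrac2n\|\eta\cdot\mathbf p(D)V\|^2\le\tfrac4n\|P_IV\|^2+CK^{-2}\|\Lambda V\|^2 .
\]
As $\|(P_w+\lambda)V\|^2\ge\|P_IV\|^2+\la\ii[P_R,P_I]V,V\ra$, the case $s=0$ follows for large $K$. For $s>0$ we apply it to $\chi'(D)\Lambda^sV$, where $\chi'=1$ near the spectrum of $V$. The commutators are $O(\Lambda^{s+1}/\sqrt n)$ and can be absorbed.

If $p\ge0$ on the spectrum, the form of $P_R$ gives
\[
\lambda\|V\|^2\le\|(P_w+\lambda)V\|\,\|V\|+Cn\|\Lambda V\|^2,
\]
and the last claim follows from the first.
\end{proof}

\begin{lemma}\label{l:ext}
Let $V$ have finite moments of all orders and spectrum in $\{|\xi|\ge k\}$. Let $\lambda\ge0$ and $Y=(|D|^2-k^2+\lambda)V$. Then $\|\Lambda^{s+1}wV\|\lesssim\|\Lambda^swY\|$ for $s=0,1,2$, uniformly in $\lambda$.
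\end{lemma}
\begin{proof}
On the annulus $k\le|\xi|\le k+2$ use Lemma~\ref{l:carl} and \eqref{e:conj} with $p=|\xi|^2-k^2$. On $|\xi|\ge k+1$ use \eqref{e:leib} with $B=(p+\lambda)^{-1}$. The error $\|\Lambda^{s+2}wV\|$ is absorbed because $\Lambda\le n^{-1/2}$.
\end{proof}

Outside $\Omega_0$ the field $u$ solves the Helmholtz equation, and by \eqref{e:norad} its horizontal spectrum lies in $\{|\xi|\ge k\}$. Since $|\eta|\lesssim1$, interior regularity bounds the weighted norms of $u$ and $\nabla u$ near the planes $x_3=\pm(a-\frac12)$, and of their traces, by the weighted norm of $u$ on $\Omega$. We cut $u$ off near these planes, take the Fourier transform in $x_3$, and apply Lemma~\ref{l:ext} with $\lambda=\xi_3^2$ and $s=1$. This gives
\begin{equation}\label{e:ext}
\|\rho^{-2}wu\|_{L^2(\R^3)}\lesssim n^{-1/2}\,\cU .
\end{equation}

\subsection{Proof of the weighted estimate}

\begin{proof}[Proof of Proposition~\ref{p:main}]
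\emph{Type (a).} Let $V=\chi(D)(wu|_\Omega)$. Lemma~\ref{l:scalar}(a), Lemma~\ref{l:carl}, \eqref{e:leib} and \eqref{e:conj} give $\|\Lambda V\|\lesssim\cF+\|\Lambda^2wu\|_\Omega$. Since $\Lambda^2\le1/(K\rho)$, the last term is at most $\cU/K$. The claim follows, because on $\Omega$ we have $\chi(D)(\rho^{-1}wu)=\rho^{-1}V+O(\rho^{-2})wu$.

\emph{Type (b).} Write $t=t_j$ and take $p=t$. As in (a), and since $\rho^{-1}=\Lambda/\sqrt n$, it suffices to prove
\begin{equation}\label{e:sqrt}
\|\chi(D)(w\,\tau\Psi)\|\lesssim\sqrt n\,(\cF+\cU/K).
\end{equation}
Here $\Psi=G_1(D)f=B(D)Y$. Up to a constant, $Y$ is now the function $e^{-\ii j\cdot\tx}(u,\partial_3u)$ on the planes $x_3=\pm(a-\frac12)$. Its spectrum lies in $\{t\ge0\}$. For $0<\lambda\le1$ put $Y_\lambda=(t(D)+\lambda)^{-1}Y$ and $\Psi_\lambda=B(D)Y_\lambda$. By Lemma~\ref{l:ext},
\begin{equation}\label{e:Yl}
\|\Lambda^3wY_\lambda\|\lesssim\|\Lambda^2wY\|\lesssim\cU/K .
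\end{equation}
Choose cut-off functions $\chi_0=\chi,\chi_1,\chi_2,\tilde\chi$, each equal to one near the support of its predecessor. Put $V_i=\chi_i(D)(w\Psi_\lambda)$, so that $V_i=O(1)wY_\lambda$. For $i=0,1$, Leibniz' rule gives
\[
(P_w+\lambda)V_i=\chi_i(D)(w\Psi)+\sum_{|\nu|=1,2}(\tilde\chi\partial^\nu t)(D)\bigl[m_\nu V_i-\chi_i(D)(m_\nu w\Psi_\lambda)\bigr].
\]
Both $\rho^4$ and $\rho^4m_\nu$ are polynomials and so act locally in $\alpha$. Therefore the function
\[
\rho^4\bigl[\chi_{i+1}(D)(m_\nu w\Psi_\lambda)-m_\nu V_{i+1}\bigr]=O(\rho^4)wY_\lambda
\]
has no spectrum near $\supp\chi_i$. Applying $\chi_i(D)\rho^{-4}$ to it, we see that the bracket in the sum equals $[m_\nu,\chi_i(D)]V_{i+1}+O(\rho^{-3})wY_\lambda$. Since $\Psi=G_1(D)f$, we conclude that
\[
(P_w+\lambda)V_i=O(1)wf+O(\Lambda^2)V_{i+1}+O(\Lambda^3)wY_\lambda .
\]
For $i=1$, Lemma~\ref{l:carl} with $s=1$ and \eqref{e:Yl} give $\|\Lambda^2V_1\|\lesssim\cF+\cU/K$. Then $i=0$ gives the same bound for $\|(P_w+\lambda)V_0\|$. The spectrum of $V_0$ lies in $\{t\ge0\}$, so the last part of Lemma~\ref{l:carl} shows $\lambda\|V_0\|\lesssim\sqrt n(\cF+\cU/K)$. Finally,
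\[
\pi\tau\Psi=\int_0^1(\Psi-\lambda\Psi_\lambda)\frac{d\lambda}{\sqrt\lambda}+\Bigl(\int_1^\infty\frac{t}{t+\lambda}\frac{d\lambda}{\sqrt\lambda}\Bigr)\Psi .
\]
The last integral is holomorphic for $|t|<1$, so \eqref{e:leib} applies to it. This proves \eqref{e:sqrt}.

\emph{Type (c).} Put $\tilde w=\rho^2w$, $\tilde\eta=\nabla\log\tilde w$ and $V_l=\chi(D)(\tilde w_lu)$. Norms now extend over all $x_3$. For $V=V_1$ we have
\[
(L(D)+\ii A_{\tilde\eta})V=F:=\chi(D)(\tilde wf)+O(n/\rho^2)\tilde wu,
\]
and $\|\rho^{-2}F\|\lesssim\cF+\sqrt n\,\cU$ by \eqref{e:ext}. As $\tilde w$ is a polynomial, \eqref{e:norad} implies that the Fourier transform of $\Pi_jV$ vanishes where $t_j<0$.

On the set $\Sigma:=\{|y|\ge R,\ |y_2|\le3|y_1|\}$, the vector $\tilde\eta$ has length comparable to $n/\rho$ and makes an angle of at most $3\delta_0$ with $\R\omega_1$. For $y_0\in\Sigma$ let $\rho_0=\rho(y_0)$, $\eta_0=\tilde\eta(y_0)$ and $\ell=M\rho_0/n$, with a large constant $M$. Let $\varphi_0(y)=\varphi((y-y_0)/\ell)$, where $\varphi$ is a Schwartz function with spectrum in the unit ball and $|\varphi|\ge1$ on the unit ball. Multiplication by $\varphi_0$ enlarges spectra by at most $1/\ell\lesssim|\eta_0|/M$. Hence Lemma~\ref{l:cone} applies to the Fourier transform of $\varphi_0V$ at every $\alpha$. We have
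\[
(L(D)+\ii A_{\eta_0})(\varphi_0V)=\varphi_0F-\ii A_{\nabla\varphi_0}V+\ii A_{\eta_0-\tilde\eta}\varphi_0V,\qquad|\tilde\eta-\eta_0|\lesssim\frac{n|y-y_0|}{\rho\rho_0}.
\]
With $\tilde\varphi_0=\la(y-y_0)/\ell\ra^{-10}$, Plancherel's theorem therefore gives
\[
\frac n{\rho_0}\|\varphi_0V\|\lesssim\|\tilde\varphi_0F\|+\frac n{M\rho_0}\|\tilde\varphi_0V\|+M\|\rho^{-1}\tilde\varphi_0V\| .
\]
We square this, multiply by $\rho_0^{-4}\ell^{-2}$ and integrate over $y_0\in\Sigma$. For $s=4,6$ one has $\int\tilde\varphi_0(y)^2\rho_0^{-s}\ell^{-2}dy_0\lesssim\rho(y)^{-s}$, as one sees by separating the regions $\rho_0<\rho/2$, $\rho_0>2\rho$ and the rest. For $y\in\Sigma$ the reverse inequality holds with $|\varphi_0|$ in place of $\tilde\varphi_0$. Thus
\begin{equation}\label{e:good}
\|\rho^{-3}V_1\|_\Sigma\lesssim n^{-1}\cF+n^{-1/2}\cU+(M^{-1}+M/n)\|\rho^{-3}V_1\| .
\end{equation}

Outside $\Sigma$ write $1=\psi_0+\psi_1$ with $\psi_0,\psi_1\in S(1)$, where $\psi_0$ is supported in $\{|y|\le2R\}$ and $\psi_1$ in $\{|y|\ge R,\ |y_2|\ge2|y_1|\}$. On the first set $w\le3^n$. On the second $\rho_1^2\le\frac34\rho_2^2$. So $m':=\psi_1\tilde w_1/\tilde w_2$ lies in $S(1)$, and $\sup|m'|\to0$ as $n\to\infty$. By \eqref{e:comm},
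\[
(\psi_0+\psi_1)V_1=\chi(D)(\psi_0\tilde w_1u)+m'V_2+\sum_lO(\rho^{-1})\tilde w_lu .
\]
Using \eqref{e:ext} again, we obtain
\[
\|\rho^{-3}V_1\|_{\R^2\setminus\Sigma}\lesssim3^n\|u\|+o(1)\|\rho^{-3}V_2\|+n^{-1/2}\cU .
\]
Add this to \eqref{e:good} and to the symmetric estimates for $V_2$. For $M$ and then $n$ large, the terms $\|\rho^{-3}V_l\|$ on the right are absorbed. Since $\chi(D)(\rho^{-1}wu)=\rho^{-3}V+O(\rho^{-2})wu$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kato}]
Sum Proposition~\ref{p:main} over the partition and fix $K$ large. For all large even $n$ we get $\cU\lesssim\cF+3^n\|u\|$. On $|\tx|\ge R$ we have $\rho q_0\lesssim|\tx|q_0=o(1)$ as $n\to\infty$, and on $|\tx|\le R$ we have $w\le2^n$. Hence $\cF\le o(1)\,\cU+C2^n\|u\|$, and so $\cU\lesssim3^n\|u\|$. This implies $\||\tx|^{n-1}u\|_\Omega\le(Cn)^n\|u\|$, and therefore $e^{c|\tx|}u\in L^2(\Omega)$ for some $c>0$.

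For almost every $x_3$ with $a-1<|x_3|<a$, the Fourier transform of $u(\cdot,x_3)$ is thus real analytic. By \eqref{e:norad} it vanishes for $|\xi|<k$, so it vanishes identically. The Helmholtz equation then gives $u=0$ outside $\Omega_0$.
\end{proof}

\section{Existence theory for the perturbed layer}\label{s:6}

Fix a regular $k_0$ and a partition as in Lemma~\ref{l:flux}, each $\chi$ with its own $Q$ and $v$. For $k$ near $k_0$, we call a solution $u$ \emph{outgoing} if $\la\tx\ra^{-1}u$ is square-integrable on every slab and, for each $\chi$:
\begin{itemize}
\item[(O1)] $e$ is bounded, and $R^{-1}\int_{-2R}^{-R}e(r)\,dr\to0$ as $R\to\infty$;
\item[(O2)] $e_Q$ is integrable, and the Fourier transform of $QU$ consists of the waves $e^{\ii\sqrt{-t_j}\,|x_3|}$.
\end{itemize}
Condition (O1) excludes incoming guided and grazing waves, and (O2) is the Rayleigh condition. Theorem~\ref{t:lap} shows that the outgoing solution does not depend on the choices made.

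\begin{proof}[Proof of Theorem~\ref{t:lap}]
We may assume $1<2s<1+\delta$ and that $k$ is near $k_0$.

(i) \emph{The periodic layer.} Let $\gamma>0$ be small and $(\cA-(k+\ii\gamma)\cM)u=f'$ with $u\in L^2$, where $f'$ vanishes outside $\Omega_0$ and $\|\la\tx\ra^sf'\|\le1$. The Fourier transform of $QU$ consists of waves $e^{\ii\beta_j|x_3|}$ with $\Re\beta_j\ge c$ and $0<\Im\beta_j\le C\gamma$. By \eqref{e:vel}, $\pm A_3$ is uniformly positive on their amplitudes in $\pm x_3>a$. Put $b=\int\|F\|\,\|U\|_\Omega\,dy$. Then $\int e_Q\lesssim\gamma\|U\|^2\lesssim b$. So \eqref{e:f1} gives $\sup|\cJ|\lesssim b$, and \eqref{e:f2} gives $\sup e\lesssim b+1$. Since $b\lesssim(\sup e)^{1/2}$, we conclude that
\begin{equation}\label{e:ap}
\sup e+\textstyle\int e_Q\lesssim1 .
\end{equation}
In particular $\la\tx\ra^{-s'}u$ is bounded in $L^2(\Omega)$ for every $s'>1/2$.

Let $\psi$ be smooth and non-increasing, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-\frac12,\infty)$, with $\psi'<0$ on $[-2,-1]$. Put $\psi_R=\Upsilon*\psi(\cdot/R)$. Multiply \eqref{e:f2} by $-\partial_r\psi(r/R)$, integrate by parts and use \eqref{e:f1}, in which the term with $\gamma$ has a favorable sign. This gives
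\[
\frac cR\int_{-2R}^{-R}e\le\int\psi_R(y\cdot v)\|F\|\,\|U\|_\Omega\,dy-\int\psi_R\cJ_3+\frac CR .
\]
By \eqref{e:ap} the first term on the right tends to zero uniformly as $R\to\infty$. Since $\psi_R\ge0$ and $\psi_R''=O(R^{-2})$, the function $\psi_R^{1/2}$ has Lipschitz constant $O(1/R)$. So it commutes up to $O(1/R)$ with the multiplier projecting onto the outgoing amplitudes, and $\int\psi_R\cJ_3\ge-C/R$. It follows that every weak limit of such solutions as $\gamma\to0$ is outgoing.

(ii) \emph{Uniqueness.} Let $u$ be outgoing with $\cA u=k\cM^{\mathrm s}u$. Then $Lu=kqu$, and $\la\tx\ra^squ\in L^2$ by (O1). So $\cJ'$ is integrable. Condition (O1) gives $\cJ(-\infty)=0$, and \eqref{e:f2} gives $\cJ(+\infty)\ge0$. By \eqref{e:f1},
\[
-2\Im\int\la F,U\ra\,dy=\cJ(+\infty)+2\int\cJ_3,
\]
where $\int\cJ_3\ge c\int e_Q$ by (O2). The sum of the left-hand sides over the partition is a multiple of $\Im\la qu,u\ra=0$. Hence $\cJ(+\infty)=0$ and $QU=0$, and \eqref{e:f3} holds.

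Suppose that $\la\tx\ra^{-b}u\in L^2(\Omega)$ for some $0<b\le s$. Then \eqref{e:f3} gives $|\cJ(r)|\lesssim\la r\ra^{2b-1-\delta}$. By \eqref{e:f2}, $\la\tx\ra^{-b'}u\in L^2(\R^3)$ for every $b'\ge0$ with $b'>b-\delta/2$. After finitely many steps $u\in L^2(\R^3)$, and Theorem~\ref{t:kato} gives $u=0$.

(iii) \emph{Limiting absorption.} If \eqref{e:lap} fails, there are $k_m+\ii\gamma_m\to k$ and solutions $u_m$ with $\|\la\tx\ra^{-s}u_m\|_\Omega=1$ and $\|\la\tx\ra^sf_m\|\to0$. Step (i) applies to $f'=f_m+(k_m+\ii\gamma_m)qu_m$. The bound with $s'<s$ and Lemma~\ref{l:comp} show that a subsequence converges in $\la\tx\ra^sL^2(\Omega)$. The limit is a non-zero outgoing solution of the homogeneous equation, which contradicts (ii).

For fixed $f$, the same argument shows that every sequence $u_{\gamma_m}$ with $\gamma_m\to0$ has a subsequence converging to an outgoing solution. By (ii) this solution is unique, so $u_\gamma$ converges. Finally, $a$ can be enlarged without changing the regular wave numbers. Thus \eqref{e:lap} bounds the Borel transform of the spectral measure of every compactly supported function, which gives absolute continuity.
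\end{proof}

\section{Sharpness of the decay rate}\label{s:7}

As in the example of von Neumann and Wigner \cite{vNW29}, we modulate a standing wave and then read off the perturbation. In addition we have to prevent radiation and to correct the equation on the nodal set.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $u(y,x_3)$ be radial in $y\in\R^4$, and put $\mathbf E=u(|\tx|,x_3)(-x_2,x_1,0)$. Then $\mathbf E$ is divergence free and $\Delta\mathbf E=(\Delta u)(-x_2,x_1,0)$, where $\Delta u$ is the Laplacian in $\R^5$. It therefore suffices to find $q$, radial in $y$, and a smooth non-zero $u\in H^1(\R^5)$ with $(\Delta+k^2(\varepsilon+q))u=0$.

Choose $0<a_0<a-1$ with $\varepsilon=1$ for $|x_3|\ge a_0$. The operator $-\partial_3^2-k^2(\varepsilon-1)$ has a negative lowest eigenvalue. So there are $\beta>k$ and a positive $\varphi\in L^2(\R)$ with $\varphi''+k^2\varepsilon\varphi=\beta^2\varphi$. The function $j(y)=J_1(\beta|y|)/|y|$, with the Bessel function $J_1$, solves $\Delta j+\beta^2j=0$ in $\R^4$, and $j^2+|\nabla j|^2$ is comparable to $\la y\ra^{-3}$.

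Let $b$ be the convolution of $\la y\ra^{-1}$ with a non-zero, non-negative radial Schwartz function having spectrum in the unit ball. Put $b_R=b(\cdot/R)$ and $m=b_R\la y\ra^{-3/2}\in L^2(\R^4)$. With a smooth $\zeta(x_3)$ equal to $|x_3|$ for $|x_3|\ge a_0$, define
\[
u_0:=\Phi(D_y,x_3)(b_Rj),\qquad\Phi(\xi,x_3):=\varphi(x_3)\exp\Bigl(\bigl(\sqrt{\beta^2-k^2}-\sqrt{|\xi|^2-k^2}\bigr)\zeta(x_3)\Bigr),
\]
where $\Phi$ is cut off smoothly outside a small fixed neighborhood of $|\xi|=\beta$. The spectrum of $b_Rj$ lies within $1/R$ of this sphere. So $u_0\in H^1(\R^5)$ is real and radial, and $r_0:=(\Delta+k^2\varepsilon)u_0$ vanishes for $|x_3|\ge a_0$.

We have $|b_R(y-y')-b_R(y)|\lesssim\la y'\ra^2|y'|\,b_R(y)/(R+|y|)$. Writing the multipliers as convolutions, we find for $|x_3|\le a$ that
\[
u_0=\varphi\,b_Rj+O\bigl(m/(R+|y|)\bigr),\qquad r_0=O\bigl(m/(R+|y|)\bigr),
\]
with the same bounds for all derivatives of the remainders. For large $R$, the function $d:=u_0^2+|\nabla u_0|^2$ is therefore comparable to $m^2$ there. Put $c=-r_0/(2d)$, extended by zero, and $u=u_0+cu_0^2$. Since $r_0+2c|\nabla u_0|^2=-2cu_0^2$, we obtain
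\[
(\Delta+k^2\varepsilon)u=u_0r_1,\qquad r_1:=-2cu_0+2c\Delta u_0+4\nabla c\cdot\nabla u_0+u_0(\Delta+k^2\varepsilon)c .
\]
Both $r_1$ and $cu_0$ are $O(1/(R+|y|))$ and vanish for $|x_3|\ge a_0$. Hence $q:=-r_1/(k^2(1+cu_0))$ has all the required properties.
\end{proof}

\end{document}
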